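\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\fw}{fw}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Face-Width, Frames, and Splitting Cycles]{Face-Width, Frames,\\ and Splitting Cycles of Embedded Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a graph embedded with face-width at least five in a closed orientable surface of genus at least two contains a cycle that is separating and not contractible. The cycle can be chosen to cut off a torus. The best previous bound valid in every genus, obtained by Zha and Zhao in 1993, was six. The proof rests on an exchange property of the shortest subgraphs of the radial graph that carry a handle: such a subgraph can always be thickened, one vertex at a time, so that it does not touch itself.
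\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a finite graph cellularly embedded in a closed surface $S$ other than the sphere. The \emph{face-width} $\fw(G)$, also called representativity, is the least number of points in which a non-contractible closed curve meets $G$. A cycle of $G$ is \emph{splitting} if it separates $S$ and is not contractible. Cycles have no repeated vertices, so a splitting cycle realizes inside $G$ a decomposition of $S$ as a non-trivial connected sum.

How much face-width is needed to force a splitting cycle is an old problem. Barnette conjectured in 1982 that every triangulation of an orientable surface of genus at least two has one, and Zha conjectured the same for every embedding of face-width at least three; see \cite{MT01,EZ03,DL16}. Zha and Zhao \cite{ZZ93} proved that face-width six suffices on orientable surfaces and that five suffices on non-orientable ones. Brunet, Mohar and Richter \cite{BMR96} found many disjoint splitting cycles when the face-width is large. On the surface of genus two more is known: face-width four suffices \cite{EZ03} and Barnette's conjecture holds \cite{Jen03}. To our knowledge the bound six has not been lowered in any higher genus.

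In this paper we settle the case of face-width five on all orientable surfaces. This falls short of deciding the two conjectures, since we do not treat embeddings with a non-separating curve that meets the graph in three or four points.

\subsection{Splitting cycles}

\begin{Theorem}\label{thm:main}
Let $S$ be a closed orientable surface of genus $g\ge 2$ and let $G\subset S$ satisfy $\fw(G)\ge5$. Then some cycle of $G$ separates $S$ into a surface of genus $1$ and a surface of genus $g-1$.
\end{Theorem}

With the non-orientable case from \cite{ZZ93}, we get a single bound for all surfaces that contain a non-contractible separating simple closed curve.

\begin{Corollary}\label{cor:all}
A graph embedded with face-width at least five in a closed surface other than the sphere, the projective plane and the torus has a splitting cycle.
\end{Corollary}

Short separating curves do no harm, and the hypothesis can be relaxed accordingly.

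\begin{Corollary}\label{cor:nonsep}
Let $S$ be closed and orientable of genus at least two.
\begin{enumerate}
\item If $\fw(G)\ge3$ and every non-separating simple closed curve meets $G$ in at least five points, then $G$ has a splitting cycle.
\item A simplicial triangulation of $S$ without non-separating cycles of length three or four has a splitting cycle.
\end{enumerate}
\end{Corollary}

\subsection{Frames and their chords}\label{s:frames}

The \emph{radial graph} $R\subset S$ has a \emph{vertex node} at each vertex of $G$, a \emph{face node} inside each face, and an edge for each corner of a face, joining the two corresponding nodes. We write $|\cdot|$ for the number of edges of a subgraph or the length of a walk.

A subgraph of $R$ \emph{carries genus} if it supports two mod $2$ cycles with odd intersection number in $S$. A \emph{frame} is a subgraph without isolated nodes that carries genus and has as few edges as possible. A frame $\Theta$ consists of three paths joining two nodes, where the shortest path may be reduced to a point (Lemma~\ref{lem:shape}). We call $\Theta$ \emph{tight} if the length of this shortest path is minimal among all frames.

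At a node of degree $d$ in $\Theta$, the edges of $\Theta$ divide a small disc into $d$ \emph{wedges}. An \emph{ear} is a walk in $R$ of positive length whose end nodes are in $\Theta$ and which has no other node, and no edge, in $\Theta$. Each end of an ear lies in a wedge. An ear is \emph{essential} if it is not homotopic in $S$, with fixed ends, to a walk in $\Theta$. A \emph{chord} is an essential ear of length at most four with at least one end at a vertex node.

To turn $\Theta$ into a band of faces one must add, at every vertex node, the faces in all wedges but one. The chords describe the places where the band could then touch itself. They can all be avoided at once:

\begin{Theorem}\label{thm:wedges}
Let $S$ and $G$ be as in Theorem~\ref{thm:main} and let $\Theta$ be a tight frame. One can select one wedge at each vertex node of $\Theta$ so that every chord has an end in a selected wedge.
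\end{Theorem}

\begin{Remark}
The plan of looking for a splitting cycle around two short crossing curves comes from \cite{ZZ93,BMR96}. Replacing part of a shortest cycle by a path is also a standard device, formalized in Thomassen's three-path condition \cite{Tho90}. Here the total length of the union of the two curves is minimized, and up to three ears are exchanged in a single step. The multiple exchanges are what lead to the value five.
\end{Remark}

\begin{Remark}
When $\fw(G)=4$, the estimate in Lemma~\ref{lem:span} no longer excludes an essential ear of length two between face nodes. No selection of wedges removes such an ear, so this case requires a further idea.
\end{Remark}

\subsection{Outline of the paper}
We describe frames and fix notation in \S~\ref{sec:prel}. In \S~\ref{sec:exchange} we prove the Exchange Lemma and use it to locate the short ears. In \S~\ref{sec:wedges} we study chords that leave the same node on opposite sides, and deduce Theorem~\ref{thm:wedges}. Finally, in \S~\ref{sec:cycles} we thicken the frame in a covering space of $S$ and prove Theorem~\ref{thm:main} and Corollary~\ref{cor:nonsep}.

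\section{Preliminaries on frames}\label{sec:prel}

From now on $S$ is closed, oriented and of genus at least two. Except in the proof of Corollary~\ref{cor:nonsep}, we assume that $\fw(G)\ge5$.

A closed walk of length $2m$ in $R$ meets $G$ in at most $m$ points. Hence
\begin{equation}\label{eq:ten}
|z|\ge10\quad\text{for every non-contractible closed walk $z$ in $R$.}
\end{equation}
This applies in particular if $z$ meets some cycle of $R$ only once and crosses it there. The mod $2$ intersection number is denoted by $z\cdot z'$. Since $S$ is orientable, $z\cdot z=0$ for every $z$. Since $R$ is cellularly embedded, it carries genus, so frames exist.

\begin{Lemma}\label{lem:shape}
A frame is the union of two cycles whose intersection is a path, possibly a single node. Its regular neighborhood is a torus with one boundary component.
\end{Lemma}

\begin{proof}
The fundamental cycles of a spanning forest generate the mod $2$ cycles of the frame, so two of them have odd intersection number. These two meet, and their intersection is a path in the forest. By minimality their union is the whole frame. A regular neighborhood is then connected and orientable, and has positive genus and Euler characteristic $-1$.
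\end{proof}

Fix a tight frame $\Theta$ and a thin regular neighborhood $T$ of it. Write $\Theta=P_0\cup P_1\cup P_2$, where the $P_i$ run from a node $o$ to a node $o'$, have disjoint interiors, and satisfy
\[
a:=|P_0|\le |P_1|,|P_2|.
\]
We call $o$ and $o'$ the \emph{branch nodes}. If $a=0$, then $o=o'$ and $P_1,P_2$ are cycles. The cycles $P_0\cup P_1$ and $P_0\cup P_2$ have odd intersection number, so \eqref{eq:ten} gives
\begin{equation}\label{eq:long}
|P_j|\ge\max(a,10-a)\ge5\qquad(j=1,2).
\end{equation}

Let $\ov P_i$ be the reverse of $P_i$. As $\partial T$ is connected, we can label the paths (and orient them, if $a=0$) so that $\partial T$ runs on the left of the closed walk
\begin{equation}\label{eq:word}
W=P_0\,\ov P_1\,P_2\,\ov P_0\,P_1\,\ov P_2 .
\end{equation}
The letter $P_i$ stands for the left side of $P_i$ and the letter $\ov P_i$ for its right side. The wedges of $\Theta$ correspond bijectively to the visits of $W$ to nodes.

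This description has two symmetries. We may exchange $o$ and $o'$ by reversing all three paths. We may also reverse the orientation of $S$ and exchange $P_1$ and $P_2$.

\section{Exchanging ears}\label{sec:exchange}

The purpose of this section is to turn the minimality of $\Theta$ into restrictions on short ears.

The two end wedges of an ear $x$ cut $W$ into two subwalks. The shorter one is the \emph{span} $\sigma(x)$; in case of a tie we choose either. Let $Z_x$ be the closed walk formed by $x$ and $\sigma(x)$. Two ears are \emph{independent} if they have no common interior node and their spans, ends included, pass through no common wedge.

\begin{Lemma}[Exchange Lemma]\label{lem:exchange}
Let $x_1,\dots,x_m$ be pairwise independent ears and let $E$ be a set of edges of $\Theta$. Assume that each cycle of $\Theta$ agrees on $E$ with a mod $2$ sum of some of the spans $\sigma(x_i)$. Then
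\[
|E|\le |x_1|+\dots+|x_m|.
\]
In case of equality, the edges of $\Theta$ outside $E$ together with those of the $x_i$ form a frame.
\end{Lemma}

\begin{proof}
The walk $Z_{x_i}$ is homotopic to the curve that follows $x_i$ outside $T$ and returns along $\partial T$, parallel to $\sigma(x_i)$. These curves miss $\Theta$, and by independence they are pairwise disjoint. Thus $Z_{x_i}\cdot c=0$ for every cycle $c$ of $\Theta$, and $Z_{x_i}\cdot Z_{x_k}=0$ for all $i,k$, including $i=k$.

Let $c_j=P_0\cup P_j$ for $j=1,2$. By hypothesis we can add some of the $Z_{x_i}$ to $c_j$ so as to obtain a mod $2$ cycle $c_j'$ that uses no edge of $E$. Then $c_1'\cdot c_2'=c_1\cdot c_2=1$. So the subgraph in the statement carries genus. It has at most $|\Theta|-|E|+\sum|x_i|$ edges, and both assertions follow.
\end{proof}

The hypothesis on $E$ holds in the following two situations.
\begin{enumerate}
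\item There is one ear, and $E$ is a subpath of some $P_i$ each of whose edges occurs exactly once in the span.
\item There are two ears, and $E$ is a \emph{tripod}, that is, the union of three \emph{legs} which are subpaths of $P_0,P_1,P_2$ starting at the same branch node. Each span runs once through two of the legs and uses no edge of the third, and the two spans omit different legs.
\end{enumerate}

\begin{Lemma}\label{lem:span}
Let $x$ be an ear with $|x|\le4$.
\begin{enumerate}
\item The span $\sigma(x)$ contains none of the letters $P_1,\ov P_1,P_2,\ov P_2$ entirely. It is therefore a path, which the branch nodes in its interior cut into at most three \emph{pieces} lying in distinct $P_i$. If there are three pieces, the middle one is $P_0$.
\item Every piece has length at most $|x|$.
\item If $x$ is essential, then $|x|+|\sigma(x)|\ge10$. Hence either there are two pieces and $|x|=4$, or there are three pieces and $|x|\in\{3,4\}$.
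\end{enumerate}
\end{Lemma}

\begin{proof}
We have $|\sigma(x)|\le|W|/2=|\Theta|$. Suppose that $\sigma(x)$ contains one of the letters $P_j,\ov P_j$, with $j\ne0$. By \eqref{eq:word} and the bound on its length, it contains no edge of the other. The Exchange Lemma gives $|P_j|\le4$, contradicting \eqref{eq:long}. The rest of (1) can be read off from \eqref{eq:word}.

For (2), apply the Exchange Lemma to a piece. For (3), note that $Z_x$ is not contractible, and use \eqref{eq:ten} and (2).
\end{proof}

Since $R$ is bipartite, a chord of length four has both ends at vertex nodes, and a chord of length three has exactly one. We call these its \emph{vertex ends}. Following the span of a chord from an end $u$, the first piece stops at a branch node, which we call the \emph{anchor} of the chord at $u$.

For the rest of this section we assume $a\ge1$. The next lemma uses that $\Theta$ is tight.

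\begin{Lemma}\label{lem:tie}
Let $x$ be a chord with ends $u,u'$, where $u$ is an interior node of $P_1$ or $P_2$. Assume that the piece at $u$ has length $|x|$ and anchor $o$. If $u'$ lies on $P_j$, then the subpath of $P_j$ from $u'$ to $o'$ has length at least $a$. The same holds with $o$ and $o'$ exchanged.
\end{Lemma}

\begin{proof}
Replacing the piece at $u$ by $x$ gives a new frame, by the equality case of the Exchange Lemma. Its branch nodes are $u'$ and $o'$, which may coincide, and it contains the subpath in question. Its shortest path has length at least $a$, because $\Theta$ is tight.
\end{proof}

We end with two criteria that help to check independence.

\begin{Lemma}\label{lem:disjoint}
Two ears $x,y$ of length at most four have no common interior node in each of the following cases.
\begin{enumerate}
\item They start in different wedges of the same node.
\item Each joins an interior node of $P_1$ to an interior node of $P_2$, and on each of $P_1,P_2$ they end on opposite sides.
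\end{enumerate}
\end{Lemma}

\begin{proof}
Suppose that they share an interior node $w$.

(1) Following $x$ to $w$ and returning along $y$ gives a closed ear of length at most six. Any two wedges of a node lie on opposite sides of some cycle of $\Theta$ through that node. The closed ear crosses this cycle exactly once, contradicting \eqref{eq:ten}.

(2) Switching between $x$ and $y$ at $w$ gives an ear joining the two sides of $P_1$ and an ear joining the two sides of $P_2$. One of them, say the first, has length at most four. By \eqref{eq:word} its span contains $P_2$ or $\ov P_2$, contradicting Lemma~\ref{lem:span}(1).
\end{proof}

\section{Selecting wedges}\label{sec:wedges}

In this section we prove Theorem~\ref{thm:wedges}. Until its proof in \S~\ref{s:proofwedges} we assume $a\ge1$. By Lemma~\ref{lem:span} there are three kinds of chords:
\begin{itemize}
\item a \emph{corner chord} has two pieces and no end at a branch node;
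\item a \emph{branch chord} has an end at a branch node, and then has two pieces, one of which is $P_0$;
\item a \emph{long chord} has three pieces, and then has one end in the interior of $P_1$ and one in the interior of $P_2$.
\end{itemize}
Chords of the first two kinds have length four and span of length at least six. Chords of the last two kinds exist only if $a\le4$.

Call a vertex node of $\Theta$ \emph{easy} if at most one of its wedges contains an end of a chord. We will see that, with one exception, every chord other than a corner chord ends at an easy node.

\subsection{Chords on both sides of a node}

\begin{Lemma}\label{lem:branch}
A branch node that is a vertex node is easy.
\end{Lemma}

\begin{proof}
Suppose that chords $x,y$ start in different wedges of $o$. Their spans run along the two sides of $P_0$ to $o'$. There one continues into $P_1$ and the other into $P_2$, each for at least $6-a$ edges. The spans share no wedge, so $x$ and $y$ are independent by Lemma~\ref{lem:disjoint}(1).

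The union of the spans is a tripod at $o'$ with at least $a+2(6-a)\ge8$ edges. Hence equality holds in the Exchange Lemma, and we obtain a frame in which $o$ has degree four. As $a\ge1$, this contradicts the tightness of $\Theta$.
\end{proof}

Now let $x$ be a long chord with a vertex end $u$, and let $u'$ be its other end. By the symmetries of \S~\ref{sec:prel} we may always assume that $u\in P_1$ and that the anchor at $u$ is $o$. The span then lies in the subword $P_2\ov P_0P_1$. So $x$ leaves $u$ on the left of $P_1$ and reaches $u'$ on the left of $P_2$. Starting from $u$, the pieces have lengths
\[
s,\quad a,\quad s',
\]
where $s$ is the distance from $o$ to $u$ along $P_1$, and $s'$ is the distance from $o'$ to $u'$ along $P_2$.

A \emph{companion} of $x$ at $u$ is a chord starting in the other wedge of $u$. It is \emph{near} if it has the same anchor at $u$ as $x$, and \emph{far} otherwise. Thus $u$ is easy exactly when $x$ has no companion at $u$.

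\begin{Lemma}\label{lem:near}
If $y$ is a near companion of $x$ at $u$, then $x$ and $y$ are independent and $a\le|x|-2$.
\end{Lemma}

\begin{proof}
The span of $y$ lies in $\ov P_1P_2$. So $y$ is a corner chord, with pieces of lengths $s$ and $t$, where $s+t\ge6$. It ends on the left of $P_2$ at distance $t$ from $o$. By Lemma~\ref{lem:disjoint}(1), $x$ and $y$ are independent provided that $t+s'<|P_2|$.

Suppose that $t+s'\ge|P_2|$. Form a closed walk from $x$, $y$ and the subpath of $P_2$ between their ends. It meets the cycle $P_0\cup P_1$ only at $u$ and crosses it there. Therefore
\[
|x|+4+(t+s'-|P_2|)\ge10 .
\]
Since $|x|,t,s'\le4$ and $|P_2|\ge10-a\ge6$, this forces $|x|=t=s'=a=4$ and $|P_2|=6$. Lemma~\ref{lem:tie}, applied to $x$ at $u'$, gives $s\ge4$, so $s=|y|$. The same lemma, applied to $y$ at $u$, now gives $|P_2|-t\ge4$, which is false.

Hence $x$ and $y$ are independent. Their spans cover a tripod at $o$ with legs of lengths $s,t,a$. The Exchange Lemma yields $6+a\le s+t+a\le|x|+4$.
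\end{proof}

\begin{Lemma}\label{lem:twonear}
A long chord of length four cannot have near companions at both ends.
\end{Lemma}

\begin{proof}
Let $y,y'$ be near companions at $u,u'$, with pieces of lengths $s,t$ and $s',t'$. Their spans lie in $\ov P_1P_2$ and $P_1\ov P_2$ respectively, so $y$ and $y'$ are independent by Lemma~\ref{lem:disjoint}(2). Both are independent of $x$ by Lemma~\ref{lem:near}. In particular $t+s'<|P_2|$ and $s+t'<|P_1|$.

Let $E$ be the set of edges in the three spans. On $E$, the cycle $P_0\cup P_1$ agrees with $\sigma(x)+\sigma(y')$ and the cycle $P_0\cup P_2$ agrees with $\sigma(x)+\sigma(y)$. The Exchange Lemma gives $|E|\le12$. But
\[
|E|=(s+t)+(s'+t')+a\ge13 .\qedhere
\]
\end{proof}

\begin{Lemma}\label{lem:far}
If $x$ has a far companion at $u$, then $s'\le2$.
\end{Lemma}

\begin{proof}
The span of a far companion $y$ lies in $\ov P_2P_0\ov P_1$. It shares no wedge with $\sigma(x)$, so $x$ and $y$ are independent by Lemma~\ref{lem:disjoint}(1). Starting from $u$, the span of $y$ follows $P_1$ to $o'$ for $b=|P_1|-s$ edges, then $P_0$ for $t$ edges, and then $P_2$ for $b'\ge0$ edges.

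We have $b+t\ge6$. Indeed, if $b'=0$ this is Lemma~\ref{lem:span}(3), and if $b'>0$ then $t=a$ and $b+a\ge10-s$.

Let $r=\min(s',|P_2|-b')$. Apply the Exchange Lemma to the tripod at $o'$ whose legs in $P_1,P_0,P_2$ have lengths $b,t,r$. We get
\begin{equation}\label{eq:far}
b+t+r\le8,
\end{equation}
so $r\le2$. If $r=s'$ we are done.

Otherwise $|P_2|-b'\le2$. As $|P_2|\ge10-a\ge6$, this forces $b'=|y|=4$, $a=t=4$ and $r=2$. Lemma~\ref{lem:tie}, applied to $y$ at its end on $P_2$, gives $b\ge4$. This contradicts \eqref{eq:far}.
\end{proof}

\subsection{Long chords}

\begin{Proposition}\label{prop:long}
Let $x$ be a long chord. Unless $a=1$ and $|x|=3$, one of the vertex ends of $x$ is easy.
\end{Proposition}

\begin{proof}
Suppose that $x$ has a companion at each vertex end. Then it has a far companion at some vertex end $u$. This follows from Lemma~\ref{lem:twonear} if $|x|=4$, and from Lemma~\ref{lem:near} if $|x|=3$ and $a\ge2$. Call this companion $y$, and use the notation introduced before Lemma~\ref{lem:near}.

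The piece of $y$ at $u$ has length $|P_1|-s\le4$. Together with \eqref{eq:long} and Lemma~\ref{lem:far}, this gives
\begin{equation}\label{eq:s}
s\ge|P_1|-4\ge6-a,\qquad s'\le2 .
\end{equation}

\medskip\noindent
\emph{Case 1: $s=|x|$.} Lemma~\ref{lem:tie} gives $s'\ge a$. With \eqref{eq:s} we find $a=s'=2$, $s=|x|=4$ and $|P_1|=8$. Thus $u'$ is also a vertex end, and $x$ has a companion $y'$ there. The distance from $u'$ to $o$ along $P_2$ is at least six, so $y'$ is near. It is a corner chord with pieces of lengths $2$ and $4$. It therefore ends at the node of $P_1$ at distance four from $o'$, which is $u$.

Now $x$ and $y'$ form a closed walk of length eight that meets $P_0\cup P_2$ only at $u'$ and crosses it there. This contradicts \eqref{eq:ten}.

\medskip\noindent
\emph{Case 2: $s<|x|$.} Since $a\le|x|$ and $s+a\ge6$, we have $|x|=4$ and $a\ge3$. So $x$ has a companion at $u'$, which is far by Lemma~\ref{lem:near}. Lemma~\ref{lem:far}, applied at $u'$, gives $s\le2$. By \eqref{eq:s} we get $s=2$, $a=4$ and $|P_1|=6$.

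The piece of $y$ at $u$ then has length $4=|y|$ and anchor $o'$, and the span of $y$ continues into $P_0$. By Lemma~\ref{lem:tie}, $y$ cannot end on $P_0$, so it is a long chord, and its last piece has length at least four. But $x$ is a far companion of $y$ at $u$, so by Lemma~\ref{lem:far} this piece has length at most two. This is a contradiction.
\end{proof}

\begin{Lemma}\label{lem:exception}
Let $a=1$. The vertex ends of the chords of length three lie either all on left sides or all on right sides.
\end{Lemma}

\begin{proof}
By Lemma~\ref{lem:span}, such a chord is long, with pieces of lengths $3,1,3$. Exactly one branch node is a face node, and by symmetry we may assume it is $o$. The vertex end is then the one with anchor $o$. If it lies on $P_1$, the span is in $P_2\ov P_0P_1$ and both ends are on left sides. If it lies on $P_2$, the span is in $\ov P_2P_0\ov P_1$ and both ends are on right sides.

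Two chords of different sorts would be independent by Lemma~\ref{lem:disjoint}(2). Since $|P_1|,|P_2|\ge9$, the Exchange Lemma would apply to the tripod at $o$ with legs of lengths $1,3,3$, and give $7\le6$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:wedges}}\label{s:proofwedges}

Assume first that $a=0$. By Lemma~\ref{lem:span}, every chord has length four and two pieces, each of length at most four. Since $|P_1|,|P_2|\ge10$, a node $u\neq o$ within distance four of $o$ in $\Theta$ is joined to $o$ by a unique shortest path in $\Theta$. If $u$ is a vertex node, select the wedge on the left as one walks along this path away from $o$. Select arbitrarily at the other vertex nodes. The span of a chord, oriented as $W$, finishes by walking away from $o$. So its final wedge is selected.

Now let $a\ge1$. Fix a \emph{preferred side}, left or right. If $a=1$ and there are chords of length three, take the side given by Lemma~\ref{lem:exception}. At an easy node, select the wedge that contains ends of chords, or any wedge if there is none. By Lemma~\ref{lem:branch} every other vertex node is interior to some $P_i$, and there we select the wedge on the preferred side.

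A chord that ends at an easy node has an end in a selected wedge. By Lemma~\ref{lem:branch} and Proposition~\ref{prop:long}, a chord that ends at no easy node is either a corner chord or, if $a=1$, a chord of length three. In the latter case its vertex end is on the preferred side. The two ends of a corner chord are vertex ends on consecutive letters of $W$. By \eqref{eq:word} one is on a left side and the other on a right side, so one of them is in a selected wedge. \qed

\section{From frames to splitting cycles}\label{sec:cycles}

We use the following standard reduction (\cite{RV90}, see also \cite[\S~5.5]{MT01}). If $\fw(G)\ge2$, then exactly one block of $G$ contains a non-contractible cycle. This block is cellularly embedded with the same face-width, and each of its faces is bounded by a cycle. Replacing $G$ by it, we assume that all faces are bounded by cycles.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
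Let $\Theta$ be a tight frame, with wedges selected as in Theorem~\ref{thm:wedges}. Since $g\ge2$, the curve $\partial T$ is not contractible, and $\pi_1(T)$ injects into $\pi_1(S)$. Let $p\colon\wh S\to S$ be the corresponding covering. The surface $\wh S$ consists of a homeomorphic lift $\wh T$ of $T$ with a half-open annulus attached along its boundary. Let $\wh\Theta\subset\wh T$ be the lift of $\Theta$, and let $\wh G=p^{-1}(G)$.

Let $U$ be the finite set of faces of $\wh G$ that are nodes of $\wh\Theta$, or that are joined to a vertex node of $\wh\Theta$ by a radial edge lying inside an unselected wedge. Let $K$ be the union of their closures.

\medskip\noindent
\emph{Step 1: $p$ is injective on the vertices of $\wh G$ in $K$.}
Each such vertex is reached from $\wh\Theta$ by a radial walk, either of length one from a face node, or of length two from a vertex node through an unselected wedge. Suppose that two distinct vertices have the same image. Project the two walks, and follow the first by the reverse of the second. We obtain a walk $z$ of length at most four with both ends on $\Theta$. Every end of $z$ at a vertex node lies in an unselected wedge.

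By uniqueness of path lifting, the lift of $z$ that starts on $\wh\Theta$ does not end on $\wh\Theta$. So $z$ is not homotopic with fixed ends to a walk in $\Theta$. Cutting $z$ at its visits to $\Theta$ gives edges of $\Theta$ and ears, and one of these ears, $x$, must be essential. By Lemma~\ref{lem:span}(3) we have $|x|\ge3$. Hence either $x=z$, or $|z|=4$ and $x$ consists of its first three or its last three edges. In all cases $x$ is a chord, and each vertex end of $x$ is an end of $z$. So $x$ has no end in a selected wedge, a contradiction.

\medskip\noindent
\emph{Step 2: $K$ contains a cycle of $\wh G$ homotopic to $\partial\wh T$.}
Let $U^\circ$ be the union of the open faces in $U$ and of the open edges lying between two of them. Around a vertex node of $\wh\Theta$, the faces that are not strictly inside the selected wedge form a cyclic interval. They all belong to $U$, and they include the neighbors of that node in $\wh\Theta$. Consequently $U^\circ$ is connected, and every cycle of $\wh\Theta$ can be homotoped into $U^\circ$. These cycles generate $H_1(\wh S;\Z/2)$. Therefore
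\begin{equation}\label{eq:even}
\gamma\cdot\gamma'=0\quad\text{for all closed curves $\gamma,\gamma'\subset\wh S$ with $\gamma\cap U^\circ=\varnothing$.}
\end{equation}

Let $\Omega$ be the component of $\wh S\smallsetminus K$ that contains the end of $\wh S$, and put $K'=\wh S\smallsetminus\Omega$. Then $K'$ is a finite union of closed faces and its frontier lies in $K$. Its interior is connected, because every other component of $\wh S\smallsetminus K$ borders a face of $U$ along an edge.

Suppose that four faces around a vertex $v$ belong, in cyclic order, to $\Omega,K',\Omega,K'$. Then there are closed curves $\gamma\subset\Omega\cup\{v\}$ and $\gamma'\subset\operatorname{int}K'\cup\{v\}$ that cross exactly once, at $v$. This contradicts \eqref{eq:even}. So $K'$ is a compact surface, bounded by disjoint cycles of $\wh G$.

If there were two boundary cycles, some closed curve would cross one of them exactly once, since $\Omega$ and $\operatorname{int}K'$ are connected. This again contradicts \eqref{eq:even}. Thus $C=\partial K'$ is a single cycle. The surface $K'$ has genus one, so $\Omega$ is an annular neighborhood of the end of $\wh S$, and $C$ is homotopic to $\partial\wh T$.

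\medskip
By Step 1, $p(C)$ is a closed walk in $G$ without repeated vertices. It is homotopic to $\partial T$, so it is a non-contractible cycle. Homotopic non-contractible simple closed curves are isotopic \cite[Proposition~1.10]{FM12}. Hence $p(C)$, like $\partial T$, separates $S$ into surfaces of genus $1$ and $g-1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nonsep}]
(1) If $\fw(G)\ge5$, apply Theorem~\ref{thm:main}. Otherwise we keep the original graph $G$ and take a shortest non-contractible cycle $c$ of its radial graph. It has length $6$ or $8$, so by hypothesis it separates $S$.

An essential ear of $c$, closed up by the shorter arc of $c$, is not contractible. It therefore has length at least $|c|/2\ge3$. Pass to the annular covering of $S$ in which $c$ lifts to a cycle $\wh c$. As in Step 1, the vertices of the faces on $\wh c$ project injectively, since two of them with the same image would give an essential ear of length at most two.

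The boundaries of these faces contain a closed walk homotopic to $\wh c$, and hence a cycle that is not contractible in the annulus. Up to orientation this cycle is homotopic to $\wh c$. Its projection is a splitting cycle of $G$.

(2) Let $\gamma$ be a closed curve that meets a simplicial triangulation in $m$ points, counted with multiplicity. Any two vertices of a face are adjacent, so $\gamma$ is homotopic to a closed walk of length at most $m$. If $\gamma$ is non-contractible, this walk contains a non-contractible cycle, and so $m\ge3$. If $\gamma$ is simple and non-separating, the walk is non-zero in mod $2$ homology and contains a non-separating cycle, and so $m\ge5$. Thus (1) applies.
\end{proof}

\end{document}
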